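\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Alternating links on surfaces and taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider links in $S^3$ that alternate on a closed surface of genus $g\ge1$. If the diagram is weakly prime and meets every essential curve on the surface at least $N(g)$ times, where $N(g)$ depends only on $g$, then the double branched cover admits a co-oriented taut foliation and is therefore a non-L-space. On the sphere, by contrast, the cover of a connected alternating diagram is always an L-space.
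\end{abstract}
\maketitle

\section{Introduction}

According to the L-space conjecture \cite{BGW,Juh}, three properties of an irreducible rational homology $3$-sphere $M$ should always occur together:
\begin{enumerate}[label=(\alph*)]
\item $M$ is not an L-space;
\item the group $\pi_1(M)$ has a left order;
\item $M$ carries a co-oriented taut foliation.
\end{enumerate}
It is a theorem that (c) implies (a) \cite{OS04,Bow,KR}.

Double branched covers of links are a standard test for the conjecture. If $L$ is a non-split alternating link, then its double branched cover $\Sigma(L)$ has none of the three properties \cite{OS05,BGW,Gre}. The conjecture also holds when $\Sigma(L)$ is a graph manifold \cite{BC,HRRW}, and foliations have been found on many branched covers of fibered and satellite knots \cite{GL,BH}.

In this paper, we consider links that alternate on a closed surface $F\subset S^3$ of positive genus. They were studied by Adams \cite{Ada}, Hayashi \cite{Hay}, Ozawa \cite{Oza}, and Howie and Purcell \cite{HP}. Under suitable hypotheses they share the main geometric features of alternating links, such as primeness and essential checkerboard surfaces. To our knowledge, it was not known how their double branched covers behave with respect to the L-space conjecture.

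Some hypothesis is needed, because every non-split link alternates on a Turaev surface \cite{DFKLS}. We use the \emph{edge-representativity} $e(D)$ of a diagram $D\subset F$. This is the least number of points in which an essential simple closed curve on $F$, avoiding the crossings, meets $D$. The diagram is \emph{weakly prime} if every disk in $F$ whose boundary meets $D$ transversely in two points is free of crossings.

\begin{maintheorem}
For each $g\ge1$ there is a number $N(g)$ with the following property. Let $F\subset S^3$ be any closed connected surface of genus $g$, and let $L$ be a link with a weakly prime alternating diagram $D$ on $F$. If $e(D)\ge N(g)$, then $\Sigma(L)$ admits a co-oriented taut foliation. One may take $N(1)=84$.
\end{maintheorem}

Thus (a) and (c) both hold for these manifolds. The surface may be knotted, and the bound does not depend on its embedding. For property (a), weak primeness can be dropped.

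\begin{corollary}\label{cor}
If $L$ has an alternating diagram $D$ on a closed connected surface of genus $g\ge1$ in $S^3$ and $e(D)\ge N(g)$, then $\Sigma(L)$ is not an L-space. In particular, $L$ is not quasi-alternating.
\end{corollary}

This falls short of the full conjecture for links that alternate on surfaces. We do not treat property (b) or diagrams of small edge-representativity, and for $g\ge2$ we give no numerical value of $N(g)$. What we actually use is a condition on disjoint cycles in the Tait graph, which can be checked directly (Definition~\ref{def:system} and Theorem~\ref{thm:criterion}).

Our construction resembles the one that Nie \cite{Nie} introduced for surgeries on positive braid closures. He works in three levels: a link diagram, walls standing on a train track drawn over the diagram, and a horizontal sheet into which all the walls merge. A family of closed curves in the diagram then controls how the walls are split.

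We erect walls on both sides of $F$, in both sheets of the cover, and also let them run into horizontal sheets. Two things differ. First, the walls stand on a foliation of $F$ rather than on a train track, so the crossings can be filled in directly. Second, the closed curves are directed alternately. This forces Reeb annuli to appear, which allows the co-orientation of the sheets to flip. The remainder of $\Sigma(L)$ then becomes a taut sutured manifold.

Several ingredients are borrowed. The decomposition of the cover comes from those of Menasco \cite{Men} and of Howie and Purcell \cite{HP}. Orienting a graph together with its dual goes back to the tilings of \cite{BSST}, and Property~\ref{O1} below is the condition that Greene \cite{Gre} rules out on the sphere. Spiraling, leaf thickening and the filling of sutured manifolds are Gabai's techniques \cite{Gab83,Gab92}. Cusped complementary regions are used in a similar way by Delman and Roberts \cite{DR} and by Santoro \cite{San}.

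In Section~\ref{sec:2} we foliate a neighborhood of the diagram, given an orientation of the Tait graph with Properties~\ref{O1}--\ref{O4}. In Section~\ref{sec:3} we extend the foliation to the whole cover. The orientation and the curves are produced in Section~\ref{sec:4}, and the proof is assembled in Section~\ref{sec:5}.

\section{Foliation construction}\label{sec:2}

Our foliations are topological. A taut topological foliation is isotopic to a taut foliation with smooth leaves and a continuous tangent plane field \cite{Cal,CKR}.

Let $Y_+$ and $Y_-$ be the two sides of $F$. Let $D\subset F$ be an alternating diagram whose faces are disks. Color the faces black and white in checkerboard fashion. The \emph{Tait graph} $G\subset F$ has a vertex in each black face and an edge through each crossing.

\begin{definition}\label{def:system}
A \emph{suture system} for $D$ is a family of disjoint simple closed curves $\gamma_0,\dots,\gamma_g\subset F$ such that
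\begin{enumerate}
\item they cut $F$ into two planar surfaces, each bounded by all $g+1$ curves;
\item $\gamma_1,\dots,\gamma_g$ are linearly independent both in $H_1(Y_+;\mathbb Q)$ and in $H_1(Y_-;\mathbb Q)$;
\item $G$ contains $7(g+1)$ pairwise disjoint cycles, seven for each $\gamma_i$ and isotopic to it.
\end{enumerate}
\end{definition}

In this section and the next, we fix a suture system and an orientation of the edges of $G$.

Around each crossing draw a square, called a \emph{tile}, with its corners on the four strands. Enlarge the tiles along $D$ until neighboring tiles share a corner. From now on, a \emph{face} means the polygon that remains of a face of $D$.

Give each tile coordinates $(x,y)\in[0,1]^2$ so that its edge of $G$ runs from the side $y=0$ to the side $y=1$ and the over-strand lies over $x=y$. The sides $y=0,1$ lie on black faces, and the sides $x=0,1$ lie on white faces. Since $D$ alternates, all these charts induce the same orientation of $F$.

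We assume the following properties, which are obtained in Theorem~\ref{thm:orientation}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} No vertex of $G$ is a source or a sink, and no face of $G$ has a directed boundary.
\item\label{O2} The surface $F$ is divided into annuli $A_0,\dots,A_g$, with cores isotopic to $\gamma_0,\dots,\gamma_g$, and two planar surfaces $R_1,R_2$. The dividing curves miss the black faces and meet tiles only in segments $y=\frac12$. Each $R_k$ contains a cycle of $G$ isotopic to each $\gamma_i$.
\item\label{O3} On the black faces, tiles and boundary of each $R_k$ there is a continuous function $z$ with values in $[0,1]$. It equals $0$ on one boundary circle and $1$ on the others. It is constant on each black face, and on each tile it is a strictly increasing function of $y$.
\item\label{O4} Each $A_i$ contains five disjoint essential directed cycles $c^1,\dots,c^5$, in this order, with consecutive cycles directed oppositely. It also contains simple directed paths from $c^1$ to $c^2$, from $c^3$ to $c^2$, from $c^3$ to $c^4$, and from $c^5$ to $c^4$, which meet the cycles only at their ends.
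\end{enumerate}

We decompose $\Sigma(L)$ as follows. Each crossing lies in a ball that meets $F$ in its tile. Removing these balls leaves copies of $Y_+$ and $Y_-$, glued along the faces, and we identify the boundary of each copy with $F$. The double cover is obtained by cutting along the black faces and gluing two copies crosswise.

Hence $\Sigma(L)$ consists of one solid torus for each crossing and four pieces $P_\sigma$, where $\sigma=(\eps,\delta)\in\{\pm1\}^2$. The piece $P_\sigma$ is a copy of $Y_+$ if $\eps\delta=1$ and of $Y_-$ otherwise. Passing through a white face changes $\eps$, and passing through a black face changes $\delta$. The boundary of each solid torus consists of the four copies of its tile. In each $P_\sigma$ we fix a collar $F\times[0,2]$, with second coordinate $s$ and $\partial P_\sigma=F\times\{0\}$.

\subsection{Level one: the diagram}

We define a co-oriented singular foliation $\G_\sigma$ of $F$. On each tile, its leaves are the level sets of
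\[
\delta y-\eps x,
\]
co-oriented by the increase of this function. This directs the sides of the tiles. The directions around a black face depend only on $\eps$, and those around a white face depend only on $\delta$.

Consider a corner shared by the tiles of two edges that are consecutive at a vertex of $G$. If one edge enters the vertex and the other leaves it, then the directions reverse at this corner along the black face, but not along the white face. Otherwise they reverse along the white face, but not along the black face. By Property~\ref{O1}, every face has a reversing corner.

We foliate each face transversely to its sides, with co-orientation given by their directions and with interior saddles as the only singularities. The leaves cut across each reversing corner, and a single leaf ends at each other corner. Up to co-orientation, we use the same foliation of a face for all four $\sigma$. We impose two further conditions.
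\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Whenever a cycle or path of Property~\ref{O4} passes through a black face, some leaf joins the interior of its incoming side to the interior of its outgoing side. For this purpose, each path is prolonged at both ends by one edge of the cycle it meets there.
\item\label{F2} The arcs of $\partial R_k$ in white faces are leaves. Inside $R_k$, the leaves in white faces are the level curves of an extension of $z$.
\end{enumerate}
These conditions can be met. The prescribed leaves can be chosen disjoint, and they join oppositely directed sides, so we cut along them and treat them as reversing corners. It then suffices to extend a given boundary function, monotone along the sides, over a polygon. If the function has two extrema, join points of equal value. If it has more, cut off two adjacent extrema of least difference by a region containing one saddle, and use induction.

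At a corner shared by two tiles, exactly one half-leaf lies in a face. Since the strand through the corner is over in one tile and under in the other, exactly one half-leaf lies in a tile. So the corners are regular points of $\G_\sigma$.

We will use the standard fact that a path made of positively transverse arcs and arcs in leaves, with at least one transverse arc, can be perturbed to a positive transversal.

\begin{lemma}\label{lem:measure}
After a small perturbation depending on $\sigma$, the curves $\partial R_k$ are transverse to $\G_\sigma$. All saddles lie in $R_1\cup R_2$. Every half-leaf in $R_k$ ends on $\partial R_k$ or at a saddle, and $\G_\sigma|R_k$ has a transverse invariant measure with full support and no atoms.
\end{lemma}

\begin{proof}
By Property~\ref{O3}, the edges crossing a given circle of $\partial R_k$ all cross it in the same direction. Together with \ref{F2}, this shows that the circle consists of coherently transverse arcs and arcs in leaves. This gives the first claim. The second follows from the index formula on the annuli $A_i$.

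Orient the leaves so that $y$ increases along them in the tiles. Then $z$ is non-decreasing along the leaves in $R_k$, and strictly increasing inside tiles. The limit set of a half-leaf that stays in $R_k$ lies in a level set of $z$, so it misses the interiors of the tiles. It therefore lies inside a face, and it is a saddle.

Thus all but finitely many leaves meet the circle $z=0$ exactly once. Any measure on that circle with full support and no atoms defines the required transverse measure.
\end{proof}

\subsection{Level two: the walls}

Foliate $F\times[0,1]\subset P_\sigma$ by $\G_\sigma\times[0,1]$. These foliations and their co-orientations agree across the faces.

The four copies of a tile unfold to a torus $(\mathbb R/2\mathbb Z)^2$, foliated by lines of slope one. Each leaf is parallel to the lift of the diagonal under the over-strand, so it is a meridian of the solid torus of that crossing. We fill the solid torus with meridian disks.

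We check that the result is regular at a corner of a tile. Six pieces meet there: the four $P_\sigma$ and two solid tori. The link of the point is therefore a cube. Its eight vertices are the directions of the sides of tiles, four positive and four negative. The signs change exactly twice around each of the six squares, so the leaf through the point meets each square in one arc.

These six arcs form a single circle. Otherwise they would form two triangles, each cutting off one vertex of the cube, and only two vertices would have one of the signs. Hence the leaves near the corner are parallel disks.

The only singularities left are the lines $\{p\}\times[0,1]$ over the saddles $p$.

\subsection{Level three: the sheets}

In $P_\sigma$, put $\kappa=\eps\delta$ over $R_1$ and $\kappa=-\eps\delta$ over $R_2$. The measure of Lemma~\ref{lem:measure} gives local first integrals $u$ of $\G_\sigma|R_k$, well defined up to additive constants. Choose charts in which $u$ is a standard saddle near each singular point. Let $\rho$ be a bump function equal to $1$ near the saddles and supported in these charts. For a small $\eta>0$, set
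\[
\psi(p,s)=
\begin{cases}
\eta\,\rho(p)\,s, & 0\le s\le1,\\
\eta\,\rho(p)+\tan\frac{\pi(s-1)}2, & 1\le s<2.
\end{cases}
\]
We foliate $R_k\times[0,2)$ by the level sets of $u+\kappa\psi$. For $s\le1$, this changes the previous foliation only near the singular lines, and it removes them. As $s\to2$, the leaves spiral onto $R_k\times\{2\}$. We add this surface as a leaf and call it a \emph{sheet}.

The result is also regular at a saddle on a face. Indeed, $\kappa$ has opposite signs on the two sides of the face, whether the face is black or white. On one side, the leaves join the two sectors above the saddle. On the other side, they join the two sectors below it. So the nearby leaves are parallel disks, and this does not require the two first integrals to agree.

Let $N\subset\Sigma(L)$ be the union of the solid tori of the crossings and the four sets
\[
(F\times[0,1])\cup\bigl((R_1\cup R_2)\times[1,2]\bigr)\subset P_\sigma .
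\]
We have built a co-oriented foliation $\F$ of $N$. In each $P_\sigma$, the boundary of $N$ consists of two sheets and the annuli
\[
\widehat A_i=(A_i\times\{1\})\cup(\partial A_i\times[1,2]),\qquad 0\le i\le g.
\]
One sheet is co-oriented out of $N$ and the other into $N$. The annuli are transverse to $\F$. The induced leaves on $\partial A_i\times[1,2)$ are spirals converging to the boundaries of the sheets.

\subsection{Properties of the foliation \texorpdfstring{$\F$}{F}}

\begin{theorem}\label{thm:closed}
Each annulus $\widehat A_i$ contains four closed leaves of the induced foliation whose co-orientations alternate.
\end{theorem}

\begin{proof}
Along a segment from the interior of the side $y=0$ of a tile to the interior of the side $y=1$, the function $\delta y-\eps x$ changes with sign $\delta$. By \ref{F1}, the cycles and paths of Property~\ref{O4} can therefore be replaced by transversals to $\G_\sigma$, all of sign $\delta$.

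Two consecutive closed transversals are directed oppositely. Hence the oriented leaves cross both of them into the annulus between them, or both out of it. This annulus contains no saddle, so by the Poincar\'e--Bendixson theorem it contains an essential closed leaf.

The transverse path joining the two closed transversals crosses this leaf and determines its co-orientation. The four paths cross $A_i$ in alternating directions.
\end{proof}

\begin{theorem}\label{thm:noncompact}
The sheets are the only compact leaves of $\F$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be another compact leaf. It contains none of the spirals on $\partial A_i\times[1,2)$. By Lemma~\ref{lem:measure}, it therefore misses $R_1\cup R_2$ in every $P_\sigma$.

Let $w_e$ be the number of meridian disks of $\Lambda$ in the solid torus of the edge $e$. The boundary of such a disk meets copies of all four sides of the tile. Hence $w_e=0$ unless the tile of $e$ lies inside some $A_i$. Every leaf of $\G_\sigma$ meets a tile, so some $w_e$ is positive.

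The two copies of a side of the tile of $e$ form a circle, which meets $\Lambda$ in $w_e$ points of the same sign. The two copies of a face form a $2$-chain bounded by such circles. Applying this to the black faces shows that $w=\sum w_e\,e$ is a $1$-cycle in $G$. Applying it to the white faces shows that $w^*=\sum w_e\,e^*$ is a $1$-cycle in the dual graph, where $e^*$ crosses $e$ positively. Thus
\[
w\cdot w^*=\sum_e w_e^2>0 .
\]

On the other hand, $w$ is supported in the annuli, so it is homologous to a combination of the $\gamma_i$. By Property~\ref{O2}, each $\gamma_i$ is isotopic to a cycle of $G$ in $R_1$, and $w^*$ misses this cycle. Hence $w\cdot w^*=0$, a contradiction.
\end{proof}

\section{Filling the complement}\label{sec:3}

The closure $Q_\sigma$ of $P_\sigma\setminus N$ is a copy of $Y_+$ or $Y_-$. We fill it using the following theorem.

\begin{theorem}[{\cite[Theorem~4.2 and Corollary~5.3]{Gab83}}]\label{thm:gabai}
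Let $(Y,\Gamma)$ be a connected taut sutured manifold with annular sutures and $H_2(Y,\Gamma)\ne0$. Then $Y$ has a co-oriented foliation that is tangent to $R(\Gamma)$, is transverse to $\Gamma$, and induces no Reeb annuli on $\Gamma$. Every leaf meets a closed transversal or a transverse arc with ends on $R(\Gamma)$.
\end{theorem}

\subsection{The sutured manifolds}

\begin{lemma}\label{lem:taut}
Let $Y$ be $Y_+$ or $Y_-$, and let $\Gamma$ consist of an odd number of parallel annuli around each $\gamma_i$. Then $(Y,\Gamma)$ is taut, and $H_2(Y,\Gamma)\ne0$.
\end{lemma}

\begin{proof}
The manifold $Y$ is irreducible, since it lies in $S^3$ and has connected boundary. Orient the $\gamma_i$ as the boundary of one of the planar surfaces. By Definition~\ref{def:system}, the only relations among them in $H_1(Y;\mathbb Q)$ are the multiples of $\gamma_0+\dots+\gamma_g=0$.

Each of $R_\pm(\Gamma)$ consists of annuli and one planar surface with $g+1$ boundary circles. A compressing disk would make a nonempty proper subfamily of the $\gamma_i$ sum to zero. So $R_\pm(\Gamma)$ is incompressible.

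Let $S$ be homologous to $R_\pm(\Gamma)$ in $H_2(Y,\Gamma)$. The boundary of each component of $S$ represents each $\gamma_i$ with the same multiplicity, and for some component this multiplicity is nonzero. That component has at least $g+1$ boundary circles, so its Euler characteristic is at most $1-g$. Hence $R_\pm(\Gamma)$ minimizes the Thurston norm. Its class is nonzero because its boundary is nonzero in $H_1(\Gamma)$.
\end{proof}

\subsection{Folding the boundary annuli}

The foliation induced on an annulus $\widehat A_i$ has finitely many Reeb annuli. Removing their interiors leaves \emph{blocks}
\[
B_0,B_1,\dots,B_{n+1},
\]
listed from left to right. Each block is a single closed leaf or the suspension of a homeomorphism of an interval. Consecutive blocks have opposite co-orientations, and the two outer blocks contain the boundaries of the sheets.

Theorem~\ref{thm:closed} gives $n\ge2$. One sheet is co-oriented out of $N$ and the other into $N$, so the two boundary leaves of $\widehat A_i$ are co-oriented in the same direction across it. Hence $n$ is odd.

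We write suspension annuli side by side to denote their concatenation, and we write $\bar b$ for the mirror image of $b$. Suppose that $B_j$ ends with $b$ and that $B_{j+1}$ begins with $\bar b$. We can then \emph{fold} $b$ onto $\bar b$ inside $Q_\sigma$, in two steps.

First attach half of a Reeb component to the Reeb annulus between the two blocks. Its free boundary is an annulus leaf joining their adjacent ends. Then attach over this leaf the product of $b$ with an interval, with one end on $b$ and the other on $\bar b$. The new free boundary is again an annulus leaf. If $b$ is a single leaf, the second step is omitted. Folding respects co-orientations, and it does not change the homeomorphism type of the unfoliated region.

\begin{theorem}\label{thm:extend}
After a modification of $\F$ near finitely many leaves, it extends to a co-oriented foliation of $\Sigma(L)$ with no compact leaves.
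\end{theorem}

\begin{proof}
For each $\sigma$, let $\Gamma_\sigma$ consist of $n$ parallel annuli around each $\gamma_i$, where $n$ is the odd number associated with $\widehat A_i\subset P_\sigma$. By Lemma~\ref{lem:taut}, Theorem~\ref{thm:gabai} provides a foliation of $(Y_\pm,\Gamma_\sigma)$. Co-orient it to agree with the sheets. Denote by $h_1,\dots,h_n$ the suspensions it induces on the sutures around $\gamma_i$.

\medskip
\noindent\textbf{Step 1: thickening.}
Consider the leaves of $\F$ that contain an end of one of the blocks $B_1,\dots,B_n$, for some $i$ and $\sigma$. There are finitely many, and they are non-compact by Theorem~\ref{thm:noncompact}. Replace each such leaf $\Lambda$ by a product $\Lambda\times I$, as in \cite{Gab92}.

The number of blocks does not change. Each of $B_1,\dots,B_n$ now begins and ends with an annulus foliated by circles; if the block was a single leaf, we divide its annulus in two. Let $b_j$ be the part of $B_j$ between these two annuli. Put $b_0=B_0$ and $b_{n+1}=B_{n+1}$.

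The foliation of each of these end annuli can be changed to an arbitrary suspension, without affecting any $b_j$ or any other end annulus. To see this, choose a properly embedded ray in $\Lambda$ that starts on the corresponding boundary circle and otherwise misses $\partial\Lambda$. Cut $\Lambda\times I$ along the product of the ray with $I$, and reglue by the desired homeomorphism. The leaves of $\Lambda\times I$ remain non-compact.

\medskip
\noindent\textbf{Step 2: folding.}
Use Step~1 to arrange that
\begin{align*}
B_j&=\bar b_{j-1}\;h_j\;b_j \qquad (1\le j\le n-2),\\
B_{n-1}&=\bar b_{n-2}\;h_{n-1}\;\bar b_n\;b_{n-1},\\
B_n&=\bar b_{n-1}\;b_n\;h_n\;\bar b_{n+1}.
\end{align*}
For $0\le j\le n-2$, fold $b_j$ onto $\bar b_j$. Fold $\bar b_n b_{n-1}$ onto its mirror image $\bar b_{n-1}b_n$. Finally, fold $\bar b_{n+1}$ onto $b_{n+1}$.

All of $\widehat A_i$ is now covered except for $h_1,\dots,h_n$. The free annuli of the first and last folds continue the two sheets. The other free annuli join consecutive $h_j$.

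\medskip
\noindent\textbf{Step 3: filling.}
The unfoliated part of $Q_\sigma$ is now the sutured manifold $(Y_\pm,\Gamma_\sigma)$, and its sutures carry the foliations $h_j$. Glue in the foliation chosen at the start. This gives a co-oriented foliation of $\Sigma(L)$.

\medskip
\noindent\textbf{Step 4: compact leaves.}
Each sheet has been joined to a non-compact leaf of $N$, and all other leaves of $N$ are non-compact. Every leaf in a fold meets $N$, and so does every leaf that meets a suture.

A compact leaf would therefore be a closed leaf in the interior of some $(Y_\pm,\Gamma_\sigma)$. Since $Y_\pm\subset S^3$ has connected boundary, such a leaf bounds a region disjoint from that boundary. It meets no closed transversal and no transverse arc with ends on the boundary. This contradicts Theorem~\ref{thm:gabai}.
\end{proof}

\section{Curves and orientations in the Tait graph}\label{sec:4}

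\subsection{Construction of the orientation}

\begin{theorem}\label{thm:orientation}
Suppose that $G$ is $2$-connected and has no loops, and that $D$ has a suture system. Then $G$ has an orientation satisfying Properties~\ref{O1}--\ref{O4}.
\end{theorem}

\begin{proof}
Since the faces of $G$ are disks, the part of $G$ in any connected subsurface bounded by disjoint cycles of $G$ is connected. For each $i$, label the seven cycles $c^0,\dots,c^6$ in order. When $g=1$, we take two groups of seven consecutive cycles.

\medskip
\noindent\textbf{The annuli.}
Direct $c^1,\dots,c^5$ alternately. In each of the four annuli between them, choose a simple path joining the two boundary cycles and meeting them only at its ends. Direct these paths as in Property~\ref{O4}.

\medskip
\noindent\textbf{The planar surfaces.}
Removing the annuli between $c^1$ and $c^5$, for all $i$, leaves two planar surfaces. Let $R$ be one of them. Each circle of $\partial R$ has a parallel cycle $c^0$ or $c^6$ in the interior of $R$.

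These parallel cycles all lie in one component of $G\cap\operatorname{int}R$. Let $J$ be the closure of this component. It has edges ending on every circle of $\partial R$. Any other component lies between a circle of $\partial R$ and its parallel cycle, and it is attached only to that circle.

In $J$, identify all vertices on one circle of $\partial R$ to a vertex $v_0$. Identify all vertices on the other circles to a vertex $v_1$, and add an edge $v_0v_1$. The resulting graph is $2$-connected. Indeed, deleting $v_0$ or $v_1$ leaves it connected by the choice of $J$. After deleting any other vertex, each remaining vertex can still reach $\partial R$, because $G$ is $2$-connected.

By the $st$-numbering theorem \cite{LEC}, its vertices can be given distinct heights $z\in[0,1]$, with $z(v_0)=0$ and $z(v_1)=1$, so that every other vertex has both a lower and a higher neighbor. Direct the edges of $J$ upward.

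For each circle of $\partial R$, take a thin neighborhood of the circle together with the other components attached to it, including their tiles and black faces. Let $d$ be the boundary curve of this neighborhood that faces the interior vertices of $J$. It lies between the circle and its parallel cycle, and it is isotopic to both. It crosses only the edges of $J$ ending on that circle, and we may take it to cross their tiles along $y=\frac12$.

The curves $d$ bound a planar surface inside $R$, which we take as $R_k$. Give $z$ the value $0$ or $1$ on each $d$, according to its circle, and interpolate linearly across the tiles. This gives Properties~\ref{O2} and~\ref{O3}.

\medskip
\noindent\textbf{The remaining edges.}
Let $H$ be the subgraph directed so far. It has no source or sink, and its complementary regions are disks.

None of these disks has a directed boundary. In an annulus, the boundary of the disk traverses the chosen path in both directions. In $R$, the boundary contains an edge of $J$, and $z$ cannot increase around a closed walk.

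If $H\ne G$, then $2$-connectivity provides a path with distinct ends on $H$ that is otherwise disjoint from $H$. It divides a complementary disk in two. Each of the two new disks has a directed boundary for at most one direction of the path. If both directions were excluded, the old disk would have had a directed boundary.

Choose an allowed direction and add the path to $H$. This creates no source or sink. Repeating until $H=G$ gives Property~\ref{O1}.
\end{proof}

\subsection{Existence of the curves}

The \emph{face-width} of a graph in $F$ is the least number of points in which an essential simple closed curve meets it. A curve meeting $G$ in $k$ points can be moved to meet $D$ in at most $2k$ points. So $G$ has face-width at least $e(D)/2$.

\begin{theorem}[\cite{RS}]\label{thm:RS}
Let $H$ be a graph embedded in a closed surface $F$ of positive genus. There is a number $k$ such that every graph embedded in $F$ with face-width at least $k$ yields the embedding of $H$, up to a homeomorphism of $F$, by deletions and contractions of edges and deletions of isolated vertices.
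\end{theorem}

\begin{theorem}\label{thm:system}
For each $g\ge1$ there is a number $N(g)\ge4$ such that $D$ has a suture system whenever $e(D)\ge N(g)$. One may take $N(1)=84$.
\end{theorem}

\begin{proof}
The mapping class group of $F$ surjects onto $\mathrm{Sp}(2g,\mathbb F_2)$. Hence every Lagrangian subspace of $H_1(F;\mathbb F_2)$ is spanned by a family of curves satisfying condition~(1) of Definition~\ref{def:system}. For each of the finitely many Lagrangians, draw such a family, with seven parallel copies of each curve. Let $H$ be the union of all these curves in general position.

The graph $H$ depends only on $g$, and homeomorphisms of $F$ permute the Lagrangians. Disjoint cycles in a minor lift to disjoint cycles in the same isotopy classes. By Theorem~\ref{thm:RS}, if $e(D)$ is large enough in terms of $g$, then every Lagrangian is spanned by a family satisfying conditions (1) and~(3).

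The kernels of the maps $H_1(F;\mathbb F_2)\to H_1(Y_\pm;\mathbb F_2)$ are Lagrangians. In a suitable symplectic basis they are
\[
\langle \alpha_1,\dots,\alpha_g\rangle
\quad\text{and}\quad
\langle \alpha_1,\dots,\alpha_r,\beta_{r+1},\dots,\beta_g\rangle .
\]
The Lagrangian $\langle \alpha_1+\beta_1,\dots,\alpha_g+\beta_g\rangle$ meets both trivially. For the corresponding family, $\gamma_1,\dots,\gamma_g$ are independent in $H_1(Y_\pm;\mathbb F_2)$. The groups $H_1(Y_\pm;\mathbb Z)$ are torsion-free, so condition~(2) follows.

Now let $g=1$ and $e(D)\ge84$. A graph on the torus with face-width $r\ge5$ has the toroidal grid of size $\lfloor2r/3\rfloor$ as a minor \cite{dGS}. Hence $G$ has a $28\times28$ grid minor. This grid contains fourteen disjoint cycles in each of three slopes: horizontal, vertical and diagonal. Each of $Y_+$ and $Y_-$ kills only one slope in rational homology, so one of the three slopes gives a suture system.
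\end{proof}

\section{Conclusion}\label{sec:5}

\begin{theorem}\label{thm:criterion}
Let $L$ have an alternating diagram $D$ with disk faces on a closed connected surface of positive genus in $S^3$. Suppose that its Tait graph is $2$-connected and has no loops, and that $D$ has a suture system. Then $\Sigma(L)$ admits a co-oriented taut foliation.
\end{theorem}

\begin{proof}
Orient the Tait graph by Theorem~\ref{thm:orientation}. Section~\ref{sec:2} and Theorem~\ref{thm:extend} then give a co-oriented foliation of $\Sigma(L)$ with no compact leaves. In a closed manifold, every non-compact leaf meets a closed transversal. So the foliation is taut.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $N(g)$ from Theorem~\ref{thm:system}. Since $e(D)>0$, and since weak primeness lets us disregard split pieces of $D$ lying in disks, the faces of $D$ are disks. (A split piece containing crossings is excluded by weak primeness, after pushing a finger of the surrounding disk across a nearby strand. A crossingless circle counts as a split unknot, and, as usual, is not allowed in a weakly prime diagram.)

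A loop or a cut vertex of $G$ would give a simple closed curve meeting $D$ twice. This curve is inessential because $e(D)\ge4$, and it can be chosen so that the disk it bounds contains a crossing. This contradicts weak primeness. Hence $G$ is $2$-connected and has no loops. By Theorem~\ref{thm:system}, $D$ has a suture system, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $D$ has a split piece lying in a disk, then $b_1(\Sigma(L))>0$ and there is nothing to prove. Otherwise, whenever a disk violates weak primeness, replace its contents by a simple arc. The new diagram is alternating, its edge-representativity is no smaller, and its link is a connected summand of the old one.

After finitely many steps we reach a weakly prime diagram. By the Main Theorem, $\Sigma(L)$ has a connected summand with a co-oriented taut foliation. This summand is not an L-space \cite{OS04,Bow,KR}, so neither is $\Sigma(L)$. The double branched cover of a quasi-alternating link is an L-space \cite{OS05}, which gives the last statement.
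\end{proof}

\end{document}
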